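\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}


\begin{document}

\title[Univalent polynomials and subordination]{Univalent polynomials and the Andrievskii--Ruscheweyh constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
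Andrievskii and Ruscheweyh proved that for every conformal map $f$ of the unit disk and every large $n$, the image of a univalent polynomial of degree at most $n$ can be inserted between $f((1-c/n)\D)$ and $f(\D)$, where $c$ is a universal constant. The Koebe function forces $c\geq\pi$, and $\pi$ has been conjectured to be the best constant. We disprove this conjecture, and show that it fails for a generic conformal map. The main step is a covering theorem for scaling limits of nearly extremal polynomials, which comes from a forced tangency between their boundary curves and a slit. By studying a similar tangency, we also show that the conjectured formula for the Koebe radius of univalent polynomials, recently found to be inexact, is wrong already in the term of order $n^{-2}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Every conformal map of the unit disk $\D$ is a locally uniform limit of univalent polynomials. Geometrically, every simply connected proper subdomain of the plane can be exhausted by univalent polynomial images of $\D$. The boundary of such an image is an algebraic curve whose only singularities are cusps and tangential double points. It is natural to ask how closely a curve of this kind, of a given degree, can follow the boundary of an arbitrary domain.

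Approximation by subordinate polynomials was studied by MacGregor \cite{Mac}, and the extremal problems behind it by C\'ordova and Ruscheweyh \cite{CR}. For a univalent map $f:\D\to\C$ with $f(0)=0$, let $r_n(f)$ be the supremum of those $r\in(0,1]$ for which some polynomial $p$ of degree at most $n$, univalent in $\D$, satisfies
\begin{equation}\label{sandwich}
p(0)=0,\qquad f(r\D)\subset p(\D)\subset f(\D).
\end{equation}
In 1994, Andrievskii and Ruscheweyh \cite{AR} found the rate of approximation that holds with no assumption on the boundary: there is a universal constant $c$ such that
\begin{equation}\label{AR_ineq}
r_n(f)\geq 1-\frac cn\qquad\textrm{for all $f$ and all $n\geq 2c$}.
\end{equation}

The best constant in \eqref{AR_ineq} is not known. Greiner and Ruscheweyh \cite{GR} treated the Koebe function $K(z)=z/(1-z)^2$, for which $n(1-r_n(K))\to\pi$, and Greiner \cite{Gr} showed that the best constant lies between $\pi$ and $73$. These results are accompanied by the conjecture that the Koebe function is the worst case, so that the best constant is $\pi$ (see \cite{GR} and the survey \cite{AR2}).

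In this paper, we show that the conjecture is false. As usual, $S$ denotes the compact space of univalent maps $f:\D\to\C$ with $f(0)=0$ and $f'(0)=1$.

\begin{theorem}[The Constant Exceeds $\pi$]\label{main_thm}
There exists $\eta>0$ such that for every sufficiently large $n$, some $f_n\in S$ with real coefficients satisfies
$$
r_n(f_n)<1-\frac{\pi+\eta}{n}.
$$
\end{theorem}

The maps $f_n$ are elementary. Up to scaling, $f_n(\D)$ is the Koebe domain with many short barbs attached to its slit. The barbs depend on $n$, but they can be attached to a dense set of maps, and this yields counterexamples that do not depend on the degree.

\begin{theorem}[Generic Failure]\label{generic_thm}
With the same $\eta$, all maps $f$ in a dense $G_\delta$ subset of $S$ satisfy
$$
\limsup_{n\to\infty}\ n\,(1-r_n(f))\geq\pi+\eta.
$$
\end{theorem}

Let us indicate how these theorems are proved. We magnify the disk by the factor $n$ near the pole of $f$, so that polynomials turn into entire functions of exponential type one. A sampling formula then shows that if $r=1-(\pi+O(\delta^4))/n$ in \eqref{sandwich}, the boundary curve of $p$ must come within $O(\delta^4)$ of the slit. Here distances are measured in the magnified disk. Now place barbs of height about $\delta^3$ at mutual distances about $\delta^2$. They change the Riemann map only by $O(\delta^4)$. However, a curve of bounded curvature that passes over them stays at a distance of order at least $\delta^3$ from the slit, and this is a contradiction. The sampling argument is a continuous version of the classical quadrature proofs of Fej\'er-type inequalities, and it needs a sign condition that is automatic only for real coefficients. We obtain this condition for arbitrary coefficients in Proposition~\ref{confinement_prop}. Our proof uses compactness, so it gives no numerical value of $\eta$, and the exact constant remains undetermined.

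A tangency also governs a second extremal problem, posed by Dimitrov \cite{Dim}. The \emph{Koebe radius} $\rho_n$ is the largest number such that $p(\D)\supset\rho_n\D$ for every polynomial $p\in S$ of degree at most $n$. Dmitrishin, Dyakonov and Stokolos \cite{DDS} conjectured that
$$
\rho_n=\frac14\sec^2\frac{\pi}{n+2}=\frac14\left(1+\frac{\pi^2}{n^2}+O(n^{-3})\right)
$$
(see also \cite{DDSS}). This value is an upper bound for $\rho_n$ \cite{DDSS,U}. It was shown very recently that it is the correct value for real coefficients, but that complex coefficients do strictly better in each degree $n\geq3$ (see \cite{KR}, and \cite{Sol} for cubics). A strict inequality still allows the formula to be asymptotically correct. We rule this out.

\begin{theorem}[Asymptotic Koebe Radius]\label{koebe_thm}
We have $\displaystyle\limsup_{n\to\infty}\ n^2(4\rho_n-1)<\pi^2$.
\end{theorem}

The paper is arranged as follows. Section~\ref{background_sec} collects some elementary facts on subordination, and two classical integral formulas. In Section~\ref{family_sec}, we define the family $\cW_c$ that contains our scaling limits, and analyze the boundary values of its members. Section~\ref{covering_sec} contains the Covering Theorem~\ref{covering_thm}. In Section~\ref{barb_sec}, we construct the barbed domains and deduce Theorems~\ref{main_thm} and~\ref{generic_thm}. Section~\ref{koebe_sec}, which can be read independently, is devoted to Theorem~\ref{koebe_thm}. The properties of an explicit plane curve that are used there are verified in Appendix~\ref{curve_app}.

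\section{Subordination, and Functions of Exponential Type}\label{background_sec}

Throughout, $\Hp:=\{\re\zeta>0\}$ is the right half-plane.

\subsection{Basic Properties of $r_n$}
Note that $r_n(f)$ does not change if $f$ is multiplied by a non-zero constant or pre-composed with a rotation. If $p$ is univalent and satisfies \eqref{sandwich}, then $\sigma:=f^{-1}\circ p$ is a univalent self-map of $\D$ that fixes $0$ and covers $r\D$.

\begin{lemma}\label{schwarz_lemma}
Let $\sigma:\D\to\D$ be univalent with $\sigma(0)=0$ and $r\D\subset\sigma(\D)$. Then $r|z|\leq|\sigma(z)|\leq|z|$ on $\D$.
\end{lemma}
\begin{proof}
The upper bound is the Schwarz lemma. The lower bound is trivial if $|\sigma(z)|\geq r$. Otherwise, it is the Schwarz lemma for $\sigma^{-1}:r\D\to\D$.
\end{proof}

\begin{proposition}[Semi-continuity]\label{usc_prop}
For each $n$, the function $r_n$ is upper semi-continuous on $S$.
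\end{proposition}
\begin{proof}
Let $f_k\to f$ in $S$, and suppose that $r_n(f_k)>r>0$ for all $k$. Choose polynomials $p_k=f_k\circ\sigma_k$ as in \eqref{sandwich}. Along a subsequence, $\sigma_k$ and $\sigma_k^{-1}\vert_{r\D}$ converge locally uniformly to maps $\sigma:\D\to\D$ and $\tau:r\D\to\D$ fixing $0$, with $\sigma\circ\tau=\mathrm{id}$. Hence $\sigma$ is univalent and covers $r\D$. The map $f\circ\sigma=\lim p_k$ is a polynomial of degree at most $n$, so $r_n(f)\geq r$.
\end{proof}

\subsection{Two Classical Formulas}

\begin{proposition}[Conjugate Functions]\label{conjugate_prop}
Let $F$ be holomorphic in a neighborhood of $\Hp\cup i\R$, with $\im F$ bounded on $\Hp$. If $s\in\R$ and $F(is)$ is real, then for $x>0$,
$$
F(is)-\re F(x+is)=-\frac1\pi\int_\R\im F(is+it)\,\frac{x^2}{t(x^2+t^2)}\,dt.
$$
\end{proposition}
\begin{proof}
The bounded harmonic function $\im F$ is the Poisson integral of its boundary values. Passing to the conjugate function, we get for $y>0$ that
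$$
\re F(y+is)-\re F(x+is)=-\frac1\pi\int_\R\im F(is+it)\left(\frac{t}{y^2+t^2}-\frac{t}{x^2+t^2}\right)dt.
$$
Since $\im F(is+it)=O(t)$ near $t=0$, dominated convergence allows us to let $y\to0$.
\end{proof}

\begin{proposition}[Sampling]\label{sampling_prop}
If $G$ is an entire function of exponential type at most one that is integrable on $\R$, then
$$
\int_\R G(t)\,dt=2\pi\sum_{j\in\Z}G((2j+1)\pi).
$$
\end{proposition}
\begin{proof}
By Bernstein's inequality in $L^1$, the derivative $G'$ is integrable too. Hence $\sum_jG(t+2\pi j)$ converges absolutely and locally uniformly to a continuous periodic function. The Fourier transform of $G$ is continuous, and it vanishes outside $(-1,1)$ by the Paley--Wiener theorem. So this periodic function is constant. (See \cite[Chapters~6 and~11]{Boas} for the two theorems used.)
\end{proof}

\section{The Family $\cW_c$}\label{family_sec}

The maps defined below will arise in Section~\ref{barb_sec} as scaling limits of the maps $\sigma$. The Koebe function becomes $w\mapsto w^{-2}$ in this limit.

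\begin{definition}[The Family $\cW_c$]\label{family_def}
For $c>0$, a holomorphic map $\omega:\Hp\to\Hp$ belongs to $\cW_c$ if
\begin{enumerate}
\item $\re\zeta\leq\re\omega(\zeta)\leq\re\zeta+c$ on $\Hp$,
\item $P:=1/\omega^2$ extends to an entire function, and $|P(\zeta)|\leq C\max\{1,e^{-\re\zeta}\}$ on $\C$ for some constant $C$,
\item $\re(P'/P)\geq-\frac12$ on $\Hp$.
\end{enumerate}
\end{definition}

By Property (1), we have
\begin{equation}\label{decay}
|P(\zeta)|\leq(\re\zeta)^{-2}\quad\textrm{on}\ \Hp.
\end{equation}
Property (3) now gives $|P(\zeta)|\leq e^2|P(4+i\im\zeta)|\leq e^2/16$ for $0<\re\zeta\leq4$. Thus $|P|\leq1$ on $\Hp$. Applying the Phragm\'en--Lindel\"of principle to the bounded function $e^\zeta P(\zeta)$ on the left half-plane, we see that one can always take $C=1$ in Property (2). In particular, the functions $P$ form a normal family on $\C$.

\subsection{Boundary Values}

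\begin{lemma}\label{boundary_lemma}
Let $\omega\in\cW_c$. Then $P$ has no zero on $i\R$, so $\omega$ extends holomorphically across $i\R$. The real-analytic function
$$
\phi(t):=2\arg\omega(it)\in[-\pi,\pi]
$$
has the following properties.

1) $\phi'\leq\frac12$ on $\R$.

2) If $\phi(s)=0$, then $P(is)$ is real and $P(is)\geq c^{-2}$.

3) For every $T$, the function $\phi$ takes a positive value on $(T,+\infty)$, and a negative value on $(-\infty,-T)$.
\end{lemma}
\begin{proof}
If $P$ had a zero of order $k\geq1$ at $it_0$, then $\omega(\zeta)$ would be asymptotic to a non-zero multiple of $(\zeta-it_0)^{-k/2}$. Its real part would be unbounded along some ray entering $\Hp$ at $it_0$, contrary to Property (1).

1) Since $P(it)=|P(it)|e^{-i\phi(t)}$, we have $\phi'(t)=-\re(P'/P)(it)\leq\frac12$.

2) In this case $\omega(is)$ is a positive number, which is at most $c$ by Property (1).

3) The function $\omega(\zeta)-\zeta$ has bounded real part, so its derivative is $O(1/\re\zeta)$. Hence $\omega(\zeta)/\zeta\to1$ as $\zeta\to\infty$ along the ray $\arg\zeta=\frac\pi3$. If $\phi\leq0$ on $(T,+\infty)$, then the maximum principle for bounded harmonic functions yields
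$$
2\arg\omega(\zeta)\leq\frac\pi2-\arg(\zeta-iT)\quad\textrm{on}\ \Hp.
$$
Along the above ray, the two sides tend to $\frac{2\pi}3$ and $\frac\pi6$ respectively, a contradiction. The other statement is symmetric.
\end{proof}

In particular, $\phi$ has a zero. Pre-composition with a vertical translation preserves the family $\cW_c$ and does not change the image $\omega(\Hp)$. So we can always arrange that $\phi(0)=0$, or equivalently, that $P(0)>0$. We then call $\omega$ \emph{normalized}.

\subsection{Crossings of The Positive Real Axis}
We make no symmetry assumption, so the curve $P(i\R)$ could meet the positive real axis many times. The next result confines these crossings to a short interval.

\begin{proposition}[Confinement of Crossings]\label{confinement_prop}
Let $\omega\in\cW_c$ be normalized, and $c\leq3.2$. Then $t\phi(t)>0$ whenever $|t|\geq2\pi$.
\end{proposition}
\begin{proof}
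Set $m(t):=\min\{|t|/2,\pi\}$, and let $s$ be a zero of $\phi$. Since $\phi'\leq\frac12$ and $|\phi|\leq\pi$, the function
$$
d_s(t):=m(t)-\sgn(t)\,\phi(s+t)
$$
is non-negative. We apply Proposition~\ref{conjugate_prop} to $\log P=-2\log\omega$, and use \eqref{decay}. This gives
$$
\log P(is)\leq-2\log x+\frac1\pi\int_\R\bigl(m(t)-d_s(t)\bigr)\frac{x^2}{|t|(x^2+t^2)}\,dt.
$$
Splitting the range of integration at $|t|=2\pi$, we find that
$$
\frac1\pi\int_\R m(t)\frac{x^2}{|t|(x^2+t^2)}\,dt=2+\log\left(1+\frac{x^2}{4\pi^2}\right)+o(1)\quad\textrm{as}\ x\to+\infty.
$$
Therefore, by monotone convergence,
\begin{equation}\label{defect}
\log P(is)\leq\log\frac{e^2}{4\pi^2}-\frac1\pi\int_\R\frac{d_s(t)}{|t|}\,dt.
\end{equation}

Now suppose that $s$ and $s'=s+L$ are zeros of $\phi$ with $L\geq2\pi$. For $0<t<L$, we have
$$
d_s(t)+d_{s'}(t-L)=m(t)+m(L-t)\geq\pi.
$$
It follows that
$$
\frac1\pi\int_\R\frac{d_s(t)+d_{s'}(t)}{|t|}\,dt\geq\frac1\pi\int_0^L\left(\frac{d_s(t)}{t}+\frac{d_{s'}(t-L)}{L-t}\right)dt\geq\int_0^L\frac{dt}{\max\{t,L-t\}}=\log4.
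$$
Adding the inequalities \eqref{defect} for $s$ and $s'$, and using Lemma~\ref{boundary_lemma}, we obtain
$$
c^{-4}\leq P(is)P(is')\leq\frac{e^4}{64\pi^4}.
$$
Thus $c\geq2\sqrt2\,\pi/e>3.26$, which is not the case.

As $\phi(0)=0$, we conclude that $\phi$ has no zero with $|t|\geq2\pi$. Its signs on the two half-lines are given by part 3 of Lemma~\ref{boundary_lemma}.
\end{proof}

\subsection{A Forced Tangency}
Let us write
$$
Y(t):=-\im P(it)=|P(it)|\sin\phi(t).
$$

\begin{proposition}[Almost Tangency]\label{tangency_prop}
Let $\omega\in\cW_c$ be normalized, and $c\leq3.2$. Then
$$
0\leq Y(3\pi)\leq\frac{3}{16\pi}\left(1-\frac{\pi^2}{c^2}\right).
$$
\end{proposition}
\begin{proof}
We have $Y(0)=0$. By Proposition~\ref{confinement_prop}, $tY(t)\geq0$ for $|t|\geq2\pi$. The two passages to the limit below are therefore justified by monotone convergence on $\{|t|\geq2\pi\}$, and by dominated convergence on the rest.

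Proposition~\ref{conjugate_prop} gives
$$
P(0)-\re P(x)=\frac1\pi\int_\R\frac{Y(t)}{t}\,\frac{x^2}{x^2+t^2}\,dt.
$$
Letting $x\to+\infty$, we see that $Y(t)/t$ is integrable, and that $P(0)=\frac1\pi\int_\R Y(t)/t\,dt$. Subtracting the two formulas and using \eqref{decay}, we get
$$
\frac1\pi\int_\R tY(t)\,\frac{x^2}{x^2+t^2}\,dt=x^2\re P(x)\leq1.
$$
Hence $tY(t)$ is integrable, and $\frac1\pi\int_\R tY(t)\,dt\leq1$. Consequently, the function
$$
G(t):=(t^2-\pi^2)\frac{Y(t)}{t}
$$
is integrable, and
$$
\frac1\pi\int_\R G(t)\,dt\leq1-\pi^2P(0)\leq1-\frac{\pi^2}{c^2}.
$$

The formula $Y(t)=\frac i2\bigl(P(it)-\overline{P(i\overline t)}\bigr)$ extends $Y$, and hence $G$, to an entire function of exponential type at most one. Moreover, $G(\pm\pi)=0$, and $G\geq0$ at all other odd multiples of $\pi$. By Proposition~\ref{sampling_prop},
$$
\frac1\pi\int_\R G(t)\,dt\geq2G(3\pi)=\frac{16\pi}{3}Y(3\pi).
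$$
This completes the proof.
\end{proof}

\begin{remark}
In particular, $\cW_c$ is empty for $c<\pi$, which corresponds to the lower bound of \cite{GR}. The model for the case $c=\pi$ is
$$
P(\zeta)=\frac1\pi\int_0^1(1-s)\sin(\pi s)e^{-s\zeta}\,ds=\frac{1}{\zeta^2+\pi^2}-\frac{2\zeta(1+e^{-\zeta})}{(\zeta^2+\pi^2)^2},
$$
the scaling limit of the Suffridge polynomials \cite{Suf}. Its boundary curve has a tangential double point at $P(\pm3\pi i)=-1/(8\pi^2)$. We will not need this formula.
\end{remark}

\section{A Covering Theorem}\label{covering_sec}

For $\delta>0$, consider the arithmetic progression
$$
Z_\delta:=\{\delta^3+(2j+1)\pi\delta^2i:\ j\in\Z\}\subset\Hp.
$$

\begin{theorem}[Covering Theorem]\label{covering_thm}
For all sufficiently small $\delta>0$, the image of every $\omega\in\cW_{\pi+3\delta^4}$ intersects $Z_\delta$.
\end{theorem}
\begin{proof}
Suppose that $\delta_k\to0$, and that $\omega_k\in\cW_{\pi+3\delta_k^4}$ omits $Z_{\delta_k}$. We can assume that each $\omega_k$ is normalized, and that $P_k=1/\omega_k^2$ converges locally uniformly on $\C$ to an entire function $P$. By Lemma~\ref{boundary_lemma}, $P(0)\geq\pi^{-2}$. So $P$ has no zero in $\Hp$ by Hurwitz's theorem, and $\omega_k$ converges on $\Hp$ to a normalized map $\omega\in\cW_\pi$ with $P=1/\omega^2$.

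Set $\zeta_0:=3\pi i$. As $P(\zeta_0)\neq0$, the maps $\omega_k$ (for $k$ large) and $\omega$ extend holomorphically to a fixed disk around $\zeta_0$, and $\omega_k\to\omega$ there. By Propositions~\ref{confinement_prop} and~\ref{tangency_prop}, the limit map satisfies $\phi(3\pi)\in(0,\pi]$ and $\sin\phi(3\pi)=0$. Hence $\omega(\zeta_0)=iV$ for some $V>0$. Let us write $\omega_k(\zeta_0)=U_k+iV_k$, where $U_k\geq0$. Proposition~\ref{tangency_prop} shows that
$$
\frac{2U_kV_k}{(U_k^2+V_k^2)^2}=-\im P_k(\zeta_0)=O(\delta_k^4).
$$
Since $U_k+iV_k\to iV$, it follows that
\begin{equation}\label{close}
U_k=O(\delta_k^4).
\end{equation}

As $\re\omega(\zeta)\geq\re\zeta$ on $\Hp$ and $\re\omega(\zeta_0)=0$, we have $\re\omega'(\zeta_0)\geq1$. So there is a disk $B$ centered at $iV$ on which the local inverses of $\omega_k$ near $\zeta_0$ are defined for large $k$, and converge to the local inverse of $\omega$. Let $u_k$ be the real part of the local inverse of $\omega_k$. After shrinking $B$, the derivatives of $u_k$ of order at most two are bounded on $B$ uniformly in $k$, and the horizontal derivative of $u_k$ is at least some $b>0$ on $B$.

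Note that a point $w\in B$ with $u_k(w)>0$ belongs to $\omega_k(\Hp)$. In particular, $u_k\leq0$ on $B\cap i\R$. On the other hand, $u_k(U_k+iV_k)=0$, so $u_k(iV_k)=O(\delta_k^4)$ by \eqref{close}. Choose $h_k$ with $|h_k|\leq\pi\delta_k^2$ such that $V_k+h_k$ is an odd multiple of $\pi\delta_k^2$. By Taylor's formula,
$$
u_k(iV_k+ih_k)\geq u_k(iV_k+ih_k)+u_k(iV_k-ih_k)=2u_k(iV_k)+O(h_k^2)=O(\delta_k^4).
$$
Therefore, at the point $w_k:=\delta_k^3+i(V_k+h_k)\in Z_{\delta_k}$, we have
$$
u_k(w_k)\geq b\,\delta_k^3-O(\delta_k^4)>0
$$
for $k$ large. Thus $w_k\in\omega_k(\Hp)$, a contradiction.
\end{proof}

\section{Barbed Domains}\label{barb_sec}

In this section, we fix $\delta>0$ for which Theorem~\ref{covering_thm} holds, and set
$$
c:=\pi+3\delta^4,\qquad\eta:=\delta^4/2.
$$

\subsection{Attaching The Barbs}
Let $\lambda:=1/\cosh^2\delta$. Since $K(-e^{-2\delta})=-\lambda/4$, the Pick function $\Pi:=K^{-1}\circ(\lambda K)$ maps $\D$ conformally onto $\D\setminus(-1,-e^{-2\delta}]$, with $\Pi'(0)=\lambda$. For $n\geq1$, we set $m:=\lceil n/\delta^2\rceil$, and define
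$$
\psi_n(z):=z\left(\frac{\Pi(z^m)}{z^m}\right)^{1/m},\qquad\psi_n'(0)=\lambda^{1/m}.
$$
The map $\psi_n$ is univalent with real coefficients, and $\psi_n\to\mathrm{id}$ locally uniformly as $n\to\infty$. Its image is the complement in $\D$ of the $m$ radial segments
\begin{equation}\label{barbs}
\left\{s\,e^{(2j+1)\pi i/m}:\ e^{-2\delta/m}\leq s<1\right\},\qquad j\in\Z/m\Z.
\end{equation}

\begin{lemma}\label{cost_lemma}
We have $\psi_n\bigl(e^{-(\pi+\delta^4)/n}\,\D\bigr)\supset e^{-c/n}\,\D$.
\end{lemma}
\begin{proof}
Let $|z|=r:=e^{-(\pi+\delta^4)/n}$. Then $r^m\leq e^{-\pi/\delta^2}\leq\delta^2/2$. Also, $\lambda\geq e^{-\delta^2}$. By the growth theorem for $\Pi/\lambda\in S$,
$$
|\psi_n(z)|^m\geq\frac{\lambda r^m}{(1+r^m)^2}\geq e^{-2\delta^2}r^m.
$$
As $1/m\leq\delta^2/n$, we get $|\psi_n(z)|\geq e^{-2\delta^4/n}r=e^{-c/n}$. Since $\psi_n(0)=0$, the result follows.
\end{proof}

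\subsection{Rescaling at The Pole}

\begin{definition}[Double Pole]
We say that $g\in S$ has a \emph{double pole at $1$} if $(1-z)^2g(z)$ has a finite non-zero non-tangential limit at $z=1$.
\end{definition}

\begin{proposition}\label{barbed_prop}
If $g\in S$ has a double pole at $1$, then for all sufficiently large $n$,
$$
r_n(g\circ\psi_n)<1-\frac{\pi+\eta}{n}.
$$
\end{proposition}
\begin{proof}
Suppose that this is false. Then $r_n(g\circ\psi_n)>e^{-(\pi+\delta^4)/n}$ for infinitely many $n$. For these $n$, choose a univalent polynomial $p_n$ of degree at most $n$ that satisfies \eqref{sandwich} with $f=g\circ\psi_n$ and $r=e^{-(\pi+\delta^4)/n}$. The univalent self-map $\sigma_n:=g^{-1}\circ p_n$ of $\D$ fixes $0$ and omits the segments \eqref{barbs}. By Lemma~\ref{cost_lemma}, it covers $e^{-c/n}\D$. Choosing a branch of $\log(\sigma_n(z)/z)$ on $\D$, we define
$$
\omega_n(\zeta):=\zeta-n\log\frac{\sigma_n(z)}{z},\qquad z=e^{-\zeta/n},\quad\zeta\in\Hp.
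$$
Then $\sigma_n(e^{-\zeta/n})=e^{-\omega_n(\zeta)/n}$. By Lemma~\ref{schwarz_lemma}, $\omega_n$ has Property (1) of Definition~\ref{family_def}.

Pre-composing $p_n$ with a rotation amounts to pre-composing $\omega_n$ with a vertical translation. Since $\omega_n(\zeta+2\pi in)=\omega_n(\zeta)+2\pi in$, we can thus assume that $\omega_n(1)$ is real, and hence lies in $[1,1+c]$. Along a subsequence, $\omega_n$ converges locally uniformly to a map $\omega$ with Property (1). In particular, $\omega$ is not constant. By \eqref{barbs}, $\omega_n$ omits the points $\frac nm(\delta+(2j+1)\pi i)$, $j\in\Z$. As $n/m\to\delta^2$, Hurwitz's theorem shows that $\omega$ omits $Z_\delta$.

We claim that $\omega\in\cW_c$. Let $A$ be the non-tangential limit of $(1-z)^2g(z)$ at $1$, fix a point $w_0\notin g(\D)$, and consider the entire functions
$$
P_n(\zeta):=\frac{p_n(e^{-\zeta/n})-w_0}{An^2}.
$$
On $\Hp$, we have $P_n=(g(e^{-\omega_n/n})-w_0)/(An^2)$, which converges to $1/\omega^2$. The growth theorem and the inequality $|\sigma_n(z)|\leq|z|$ give $|p_n(z)|\leq(1-|z|)^{-2}$ on $\D$. Hence $|p_n|\leq4n^2$ on the circle $|z|=e^{-1/n}$. Applying the maximum principle to $p_n$ inside this circle and to $p_n(z)/z^n$ outside it, we get
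$$
|p_n(z)|\leq4en^2\max\{1,|z|^n\}\quad\textrm{on}\ \C.
$$
So $|P_n(\zeta)|\leq C\max\{1,e^{-\re\zeta}\}$ with $C$ independent of $n$. By Vitali's theorem, $P_n$ converges on all of $\C$, and $\omega$ has Property (2).

Finally, the zeros $z_j$ of $p_n-w_0$ lie outside $\D$, and there are at most $n$ of them. Since $\re\frac{z}{z-z_j}\leq\frac12$ for $|z|<|z_j|$, we have
$$
\re\frac{P_n'(\zeta)}{P_n(\zeta)}=-\frac1n\sum_j\re\frac{z}{z-z_j}\geq-\frac12\quad\textrm{on}\ \Hp.
$$
Property (3) follows, and the claim is proved. But this contradicts Theorem~\ref{covering_thm}.
\end{proof}

\subsection{Proofs of The Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Apply Proposition~\ref{barbed_prop} to $g=K$, and set $f_n:=(K\circ\psi_n)/\psi_n'(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic_thm}]
By Proposition~\ref{usc_prop}, the sets
$$
O_N:=\bigcup_{n\geq N}\left\{f\in S:\ r_n(f)<1-\frac{\pi+\eta}{n}\right\}
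$$
are open in $S$. By Baire's theorem, it suffices to show that each of them is dense. If $g\in S$ has a double pole at $1$, then the maps $(g\circ\psi_n)/\psi_n'(0)$ converge to $g$, and they lie in $O_N$ for large $n$ by Proposition~\ref{barbed_prop}. Moreover, $O_N$ is invariant under conjugation by rotations. So we only need to know that rotations of such maps $g$ are dense in $S$.

This follows from the classical construction of single-slit maps (compare \cite[\S 3.2]{Du}). Let $f\in S$. Replacing $f$ by $f(sz)/s$ with $s$ close to $1$, we can assume that $f(\D)$ is bounded by an analytic Jordan curve. Take a Jordan arc that comes in from $\infty$ along a straight ray, reaches this curve from the outside, and then follows it almost all the way around. By Carath\'eodory's kernel theorem, the Riemann maps $g$ onto the complements of such arcs, with $g(0)=0$ and $g'(0)>0$, converge to $f$ as the remaining gap closes. The same is then true for $g/g'(0)\in S$. Let $w_1$ be a point of the ray. By the Schwarz reflection principle, $(g-w_1)^{-1/2}$ extends conformally across the unit circle at the point corresponding to $\infty$. Hence $g$ has a pole of order two there.
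\end{proof}

\section{The Koebe Radius of Univalent Polynomials}\label{koebe_sec}

The boundary curve of the conjectured extremal polynomial of \cite{DDS} has a chain of double points on the negative real axis. We will open the first of them by a non-real perturbation, and keep all the others. Perturbations that preserve tangencies were used by Suffridge \cite{Suf2} and by Lee and Makarov \cite{LM}. The point here is that the size of the perturbation does not depend on the degree.

\subsection{A Family of Polynomials}
Let $\nu\geq7$ be odd, $\theta:=2\pi/\nu$, and $x_j:=\cos j\theta$. We write
$$
x:=\frac12\left(z+\frac1z\right),\qquad\Lambda:=\frac1\nu\cdot\frac{1+z}{1-z}\,(1-z^\nu),
$$
and define
$$
B_0:=\frac{(x_1-x_2)\Lambda}{(x-x_1)(x-x_2)},\qquad B_j:=\frac{1}{x-x_j}+\frac{(1-x_j)\Lambda}{(x-x_j)^2}\quad(j=1,2).
$$
For $z=e^{it}$, we have $x=\cos t$ and $\Lambda=\frac1\nu\cot\frac t2\,\bigl(\sin\nu t+i(1-\cos\nu t)\bigr)$. It follows that $(1-x_j)\Lambda/(x-x_j)\to-1$ as $t\to\pm j\theta$, so all finite singularities are removable. Thus $B_0,B_1,B_2$ are real polynomials of degree $\nu-2$, with $B_0=O(z^2)$ and $B_j=2z+O(z^2)$ for $j=1,2$. The polynomial $B_1/2$ is the conjectured extremal, in the form given in \cite[Theorem~1]{DDSS}. We will consider
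\begin{equation}\label{perturbation}
p:=B_1+i\epsilon B_0+\mu(B_2-B_1),\qquad\mu:=i\beta\epsilon-\kappa\epsilon^2,
\end{equation}
where $\beta\in[-1,1]$ and $\kappa,\epsilon\in(0,1]$ will be chosen in this order, independently of $\nu$.

For a polynomial $q$ and $|v|\leq\nu/2$, let
$$
\gamma_q(v):=\frac{\theta^2}{2}\,q(e^{i\theta v})=X_q(v)+iY_q(v),
$$
where $X_q$ is even and $Y_q$ is odd. The functions $X_q,Y_q$ are complex-valued in general, and real if $q$ is real. We abbreviate $\gamma_{B_j},X_{B_j},Y_{B_j}$ to $\gamma_j,X_j,Y_j$. Note that $Y_1\geq0$ on $[0,\nu/2]$, and that its zeros in $(0,\nu/2)$ are the integers $j\geq2$. As $\nu\to\infty$,
\begin{equation}\label{limits}
\gamma_0(v)\to\frac{3\,\ell(v)}{(1-v^2)(4-v^2)},\qquad\gamma_j(v)\to\frac{1}{j^2-v^2}+\frac{j^2\ell(v)}{(j^2-v^2)^2}\quad(j=1,2),
\end{equation}
where $\ell(v):=\bigl(\sin2\pi v+i(1-\cos2\pi v)\bigr)/(\pi v)$. All these functions are entire in $v$. The convergence is locally uniform on $\C\setminus\Z$, and hence on $\C$ by the maximum principle. We denote the limit of $\gamma_1$ by $\Gamma$.

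For $v,v'\in(0,\nu/2)$, let $M_q(v,v')$ be the average of $X_q'$ between $v$ and $v'$, with $M_q(v,v):=X_q'(v)$. Since $\gamma_q(v)-\gamma_q(-v')=(v-v')M_q+i(Y_q(v)+Y_q(v'))$, we have
\begin{equation}\label{criterion}
\gamma_q(v)=\gamma_q(-v')\quad\implies\quad\re\Bigl(\bigl(Y_q(v)+Y_q(v')\bigr)\overline{M_q(v,v')}\Bigr)=0.
\end{equation}

\subsection{Opening The First Double Point}

\begin{lemma}\label{opening_lemma}
There exist $\beta$, $\kappa$, and an open interval $J\ni2$ such that for all small $\epsilon$ and all large $\nu$, we have $\gamma_p(v)\neq\gamma_p(-v')$ for $v,v'\in J$.
\end{lemma}
\begin{proof}
Set $D:=B_2-B_1$ and $h:=B_0+\beta D$, so that $p=B_1-\kappa\epsilon^2D+i\epsilon h$. By \eqref{limits}, $Y_0(2)\to0$ and $Y_D(2)\to\pi/4$. The limit of $X_0$ is
$$
\frac{\sin2\pi v}{v-2}\cdot\frac{3}{\pi v(v^2-1)(v+2)}.
$$
At $v=2$, the first factor is positive with derivative zero, and the second one has negative derivative. So $X_0'(2)\to\xi<0$, and the limit of $Y_h(2)X_h'(2)$ is $\frac\pi4\beta(\xi+O(\beta))$. We fix a small $\beta<0$ for which this is positive. By Proposition~\ref{curve_prop}, the limit of $X_1'(2)$ is positive as well.

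Hence there are an interval $J\ni2$ and constants $a,C>0$ such that for all large $\nu$, all small $\epsilon$, all $\kappa\in(0,1]$, and all $v,v'\in J$,
$$
Y_h(v)M_h(v,v')\geq a,\qquad|Y_D(v)|\leq C,\qquad0<\re M_p(v,v')\leq C.
$$
As $Y_1\geq0$ on $J$, we obtain
$$
\re\bigl(Y_p(v)\overline{M_p}\bigr)=\bigl(Y_1(v)-\kappa\epsilon^2Y_D(v)\bigr)\re M_p+\epsilon^2Y_h(v)M_h\geq\epsilon^2(a-\kappa C^2),
$$
and likewise for $v'$. We fix $\kappa<a/C^2$, and apply \eqref{criterion}.
\end{proof}

\subsection{Keeping The Other Double Points}

\begin{lemma}\label{tail_lemma}
For all small $\epsilon$ and all large $\nu$, the following hold true on the arc $\{e^{i\theta v}:\frac52\leq|v|\leq\frac\nu2\}$, with constants independent of $\nu$.

1) $\gamma_p(v)=O(v^{-2})$, and $Y_p=RY_1$ with $R=1+O(\epsilon)$. For $v,v'\in[\frac52,\frac\nu2)$, the number $M_p(v,v')$ is non-zero and has argument $O(\epsilon)$.

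2) The map $p$ is an immersion of the arc. It identifies only the pairs of points with $v=\pm j$, where $j\geq3$ is an integer.
\end{lemma}
\begin{proof}
1) Let $t=\theta v\in[2\theta,\pi]$. Then
$$
\frac{1-x_1}{1-x}\leq\frac{1-x_1}{1-x_2}=\frac1{2(1+x_1)}\leq\frac13.
$$
So $x_1-x$ is comparable to $t^2$. It follows that $\gamma_1$ and the strictly increasing function $u:=\theta^2/(2(x-x_1))$ are both $O(v^{-2})$. Differentiation gives
$$
\frac{dX_1}{du}=1+\frac{1-x_1}{1-x}\left(\cos\nu t-\frac{\sin\nu t}{\nu\sin t}-\frac{\sin\nu t}{\nu}\cdot\frac{2\sin t}{x_1-x}\right).
$$
Here $0\leq\frac{2\sin t}{x_1-x}=\cot\frac{t-\theta}2+\cot\frac{t+\theta}2\leq\frac8{3\theta}<\frac\nu2$. So the bracket is at most $\frac52$ in absolute value, and $\frac16\leq dX_1/du\leq\frac{11}6$.

Now set
$$
s:=\frac{x-x_1}{x-x_2}=\left(1+\frac{2(x_1-x_2)}{\theta^2}\,u\right)^{-1}.
$$
For $v\geq\frac52$, both $s$ and $ds/du$ are bounded uniformly in $\nu$. By \eqref{perturbation},
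$$
X_p=(1-\mu+\mu s)u+R\,(X_1-u),\qquad Y_p=R\,Y_1,
$$
where
$$
R:=1-\mu+\mu\,\frac{1-x_2}{1-x_1}\,s^2+i\epsilon\,\frac{x_1-x_2}{1-x_1}\,s.
$$
Therefore $R=1+O(\epsilon)$, $dR/du=O(\epsilon)$, and $dX_p/du=dX_1/du+O(\epsilon)$. The first part follows.

2) For $\frac52\leq v<v'\leq\frac\nu2$, the difference $\gamma_p(\pm v')-\gamma_p(\pm v)$ is equal to
$$
\Bigl[X_p(v')-X_p(v)\pm iY_1(v)\bigl(R(v')-R(v)\bigr)\Bigr]\pm iR(v')\bigl(Y_1(v')-Y_1(v)\bigr).
$$
By the above estimates, the bracket is non-zero and has argument $O(\epsilon)$. The remaining term is a real multiple of $iR(v')$. So the sum is non-zero. In the same way, $\gamma_p'$ can vanish only where $u'=Y_1'=0$. But $u'$ vanishes only at $v=\nu/2$, where $Y_1'\neq0$ because $\nu$ is odd.

Finally, let $\gamma_p(v)=\gamma_p(-v')$ with $v,v'\in[\frac52,\frac\nu2)$. By \eqref{criterion} and the first part, $Y_1(v)=Y_1(v')=0$. Then $X_p(v)=X_p(v')$, so $v=v'$, and this number is an integer.
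\end{proof}

\subsection{Univalence, and The Omitted Value}

\begin{proposition}\label{univalence_prop}
There exists $\epsilon>0$ such that $p$ is univalent in $\D$ for all large odd $\nu$.
\end{proposition}
\begin{proof}
As $\epsilon\to0$ and $\nu\to\infty$, the curve $\gamma_p$ tends to $\Gamma$ in $C^1$ on bounded intervals. By the decay in Lemma~\ref{tail_lemma}, we also have $\sup_{|v|\leq\nu/2}|\gamma_p-\Gamma|\to0$. We now take $\epsilon$ small and $\nu$ large, and use Proposition~\ref{curve_prop} twice.

The compact sets $\Gamma([-\frac52,\frac52])$ and $\{0\}\cup\Gamma(\{|v|\geq\frac{11}4\})$ are disjoint. So $\gamma_p$ does not identify a point of $[-\frac52,\frac52]$ with a point of $\{|v|\geq\frac{11}4\}$. Next, $\Gamma$ is an immersion of $[-\frac{11}4,\frac{11}4]$ that identifies only $2$ and $-2$. So $\gamma_p$ is an immersion of this interval, and it can only identify a point of $J$ with a point of $-J$. By Lemma~\ref{opening_lemma}, it is injective there. Together with Lemma~\ref{tail_lemma}, this shows that $p$ is an immersion of the unit circle that identifies only the pairs $e^{\pm ij\theta}$, $3\leq j<\nu/2$.

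Now fix $\nu$, and let $q(z):=p(z)+\tau z$ with $\tau>0$ small. Any two points of the circle identified by $q$ must be close to one of the above pairs. For $v,v'$ close to $j$, the numbers $Y_q(v)=RY_1(v)+\frac12\tau\theta^2\sin\theta v$ and $M_q(v,v')$ are non-zero and have arguments in $(-\frac\pi4,\frac\pi4)$, by Lemma~\ref{tail_lemma}. By \eqref{criterion}, $q$ is injective on the unit circle, and hence univalent in $\D$. Letting $\tau\to0$, we conclude by Hurwitz's theorem that $p$ is univalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koebe_thm}]
Let $p$ be as in Proposition~\ref{univalence_prop}. Then $p/2$ belongs to $S$, has degree at most $\nu-2$, and omits its boundary value $p(-1)/2$. Since $\Lambda(-1)=0$,
$$
4\rho_{\nu-2}\leq2|p(-1)|=\frac{2}{1+x_1}\left|1+\mu\,\frac{x_1-x_2}{1+x_2}\right|=1+(1-3\kappa\epsilon^2)\frac{\pi^2}{\nu^2}+O(\nu^{-4}).
$$
This holds for all large odd $\nu$, and $\rho_n$ is non-increasing in $n$. Therefore,
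$$
\limsup_{n\to\infty}\ n^2(4\rho_n-1)\leq(1-3\kappa\epsilon^2)\pi^2<\pi^2.\qedhere
$$
\end{proof}

\appendix

\section{The Limit Curve}\label{curve_app}

In this appendix, we study the curve $\Gamma=X+iY$ of Section~\ref{koebe_sec}. By \eqref{limits},
$$
X(v)=\frac1{1-v^2}+\frac{\sin2\pi v}{\pi v(1-v^2)^2},\qquad Y(v)=\frac{2\sin^2\pi v}{\pi v(1-v^2)^2}.
$$

\begin{proposition}[Double Points of The Limit Curve]\label{curve_prop}
The map $\Gamma:\R\to\C\setminus\{0\}$ is an immersion that tends to $0$ at $\pm\infty$. It identifies only the pairs $\pm j$, where $j\geq2$ is an integer. Moreover, $X'>0$ on $[\frac32,+\infty)$.
\end{proposition}
\begin{proof}
Since $\Gamma(-v)=\overline{\Gamma(v)}$, we first consider $v\geq0$. The logarithmic derivative of $Y$ is
$$
L(v)=2\pi\cot\pi v-\frac1v+\frac{4v}{1-v^2}=\frac1v-\sum_{k\geq2}\frac{4v}{k^2-v^2}.
$$
It is decreasing on $(0,2)$, and $L(1)=-2$. From $X=(1-v^2)^{-1}+Y\cot\pi v$, we obtain
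\begin{equation}\label{X_prime}
X'(v)=\frac{2}{v(1-v^2)^2}\left(\frac{\sin2\pi v}{2\pi}L(v)-(1-v^2)\right).
\end{equation}

\noindent\textbf{The real part.} On $(0,1)$, the function $L(v)+v$ is decreasing, and the term $k=2$ of the series exceeds $v$. Hence on this interval,
$$
-(1+v)<L(v)<\frac{1-v^2}{v},\qquad\textrm{while}\qquad-(1-v)<\frac{\sin2\pi v}{2\pi}<v.
$$
By \eqref{X_prime}, $X'<0$ on $(0,1)$. For $v\geq\frac32$, we have
$$
\frac{\sin2\pi v}{2\pi}L(v)=2\cos^2\pi v-\frac{\sin2\pi v}{2\pi}\left(\frac1v+\frac{4v}{v^2-1}\right)\geq-\frac{1}{2\pi}\left(\frac23+\frac{24}5\right)>-1,
$$
so $X'(v)>0$. Clearly, $X>0$ on $[0,\frac12]$. Also, $X<0$ on $(1,+\infty)$, since $\sin2\pi v\leq2\pi(v-1)<\pi v(v^2-1)$ there.

\noindent\textbf{The imaginary part.} We have $Y'<0$ on $[1,\frac32]$. On $[\frac32,+\infty)$, the function $Y$ is bounded by the strictly decreasing function $2/(\pi v(1-v^2)^2)$, with equality at $\frac32$. On $[\frac12,1]$, log-concavity gives $Y\geq\min\{Y(\frac12),Y(1)\}=\min\{\frac{64}{9\pi},\frac\pi2\}=Y(1)$. Therefore,
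\begin{equation}\label{Y_order}
Y(v')<Y(v)\qquad\textrm{whenever}\quad\tfrac12\leq v\leq\tfrac32\quad\textrm{and}\quad v'>\max\{v,1\}.
\end{equation}

As $Y'(0)=2\pi$, the signs of $X'$ and $Y'$ found above show that $\Gamma$ is an immersion. It omits $0$, because $X(0)=3$, $Y>0$ on $(0,2)$, and $X<0$ on $(1,+\infty)$.

Suppose that $\Gamma(v)=\Gamma(v')$ with $0\leq v<v'$. The monotonicity properties of $X$ force $v'>1$ and $v<\frac32$. Then $X(v)=X(v')<0$, so $v>\frac12$. This contradicts \eqref{Y_order}. Thus $\Gamma$ is injective on $[0,+\infty)$. Finally, let $\Gamma(v)=\Gamma(-v')$ with $v,v'>0$. Since $Y\geq0$ on $[0,+\infty)$, we have $Y(v)=Y(v')=0$, and hence $\Gamma(v)=\Gamma(v')$. So $v=v'$ is an integer that is at least $2$.
\end{proof}

\end{document}
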